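\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Les}{\mathbb{L}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Hom}{\operatorname{Hom}}
\def\<{\langle}
\def\>{\rangle}
\def\e{\epsilon}
\def\p{\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\begin{document}

\title{Hypersurfaces of space forms with a totally\\ geodesic foliation
of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
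We classify locally the hypersurfaces of a space form that admit a totally
geodesic foliation of any codimension. They are ruled hypersurfaces, tubes
along families of planes, or focal hypersurfaces of such families.
For complete leaves of dimension at least two, we show that only tubes occur
among compact hypersurfaces of Euclidean and hyperbolic space, and we find
the exact range of dimensions in which only tubes occur in the sphere.
We also determine the focal hypersurfaces with complete leaves. This solves
a problem posed by Dajczer and Tojeiro for hyperbolic space.
\end{abstract}

Which hypersurfaces $f\colon M^n\to\Q_\e^{n+1}$ of a space form admit a
foliation by totally geodesic submanifolds of $M^n$? Throughout, $k$ is the
dimension of the leaves, $q=n-k\geq1$ is their codimension and $D$ is their
tangent distribution.

For $q=1$ and $n\geq3$, Dajczer, Rovenski and Tojeiro \cite{drt} treated
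Euclidean hypersurfaces with complete leaves, and Dajczer and Tojeiro
\cite{dt} solved the local problem. Away from points of constant
curvature~$\e$, the solutions are ruled, partial tubes over curves,
surfacelike hypersurfaces or generalized cones, or else have as Gauss image a
so-called surface of type $D$. They also settled the case of complete leaves
in the sphere, and left open which hypersurfaces of the last class have
complete leaves in hyperbolic space. There are analogues for Minkowski space
\cite{kvy} and for spherical foliations \cite{ct}. For $q\geq2$, the closest
result we know is due to Tojeiro \cite{to}: if $D^\perp$ is integrable and
$D$ is invariant under the shape operator, then $f$ is locally a partial tube.

In this paper we give the local classification for all $k$ and $q$, without
either of these two assumptions and without any assumption on the curvature
(Theorem~\ref{thm:local}). Besides ruled hypersurfaces there are two classes.
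A \emph{tube} is obtained by moving a hypersurface of a $(k+1)$-plane along
the orthogonal trajectories of a family of such planes. A \emph{focal
hypersurface} is a sheet of the envelope of a family of $k$-planes that has a
principal direction. When $D^\perp$ is integrable, the planes of these two
classes are the normal planes of a submanifold with flat normal bundle. In
particular, for $q=1$ every solution that is neither ruled nor a partial
tube is a focal hypersurface of a surface with flat normal bundle. When
$D^\perp$ is not integrable, the families are characterized by first order
conditions, which we do not integrate in closed form. Examples show that
this case does occur in both classes.

We then assume that $k\geq2$ and that the leaves are complete.
Theorem~\ref{thm:global} shows that $f$ is globally a tube if $\e\leq0$ and
$M^n$ is compact, or if $\e=1$ and $k\geq\max\{\rho(q),\rho(q+1)\}$, where
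$\rho$ is the Radon--Hurwitz function. The bound is optimal for every $q$.
For $q=1$ it reads $k\geq2$, which gives the spherical theorem of \cite{dt}
without its hypothesis on the curvature.

Finally, Theorem~\ref{thm:complete} characterizes the focal hypersurfaces
with complete leaves, and Corollary~\ref{cor:D} answers the question in
\cite{dt}. We show that hyperbolic space contains complete focal
hypersurfaces for all $k\geq2$ and $q\geq1$, including ones of type $D$
that are not generalized cones.

\section{Preliminaries}

This section sets up the language of families of planes, describes the first
two classes of examples and records two facts about totally geodesic
distributions.

\subsection{Families of planes}

We realize $\Q^m=\Q^m_\e$ in a vector space $V^{m+1}$ as the unit sphere,
the affine hyperplane $x_0=1$ or the hyperboloid, according as $\e=1,0$ or
$-1$. For $\e=0$, inner products are only taken between vectors with $x_0=0$.
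In all cases $V^{m+1}=\R y\oplus T_y\Q^m$ for $y\in\Q^m$, and the Killing
fields of $\Q^m$ are restrictions of endomorphisms of $V^{m+1}$.

An \emph{$m$-plane} $P$ of $\Q^{n+1}$ is a complete totally geodesic
submanifold of dimension $m$. We use the same letter for its linear span.
The normal space $H$ of $P$ is the same at all of its points,
$V^{n+2}=P\oplus H$, and the tangent space at $P$ to the manifold of
$m$-planes is $\Hom(P,H)$.

A \emph{family of $m$-planes} is a smooth map $P$ from a manifold $L$ into
the manifold of $m$-planes. Locally it has a \emph{frame}, that is, linear
maps $\phi_x\colon V^{m+1}\to V^{n+2}$, depending smoothly on $x\in L$, that
take $\Q^m$ isometrically onto $P(x)$. We write
\be\label{eq:dphi}
d\phi(X)y=\phi\,\omega(X)y+B_yX,\qquad B_yX=dP(X)\phi y\in H.
\ee
Here $B_y$ is linear in $y\in V^{m+1}$ and $\omega(X)$ is a Killing field of
$\Q^m$. The form $\omega$ defines a connection on the bundle of planes. Its
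parallel transport is by isometries and takes place along the orthogonal
trajectories of the planes. Let $\Omega=d\omega+\omega\wedge\omega$ be its
curvature. For coordinate fields $X,Y$ and fixed $y\in\Q^m$, $z\in T_y\Q^m$,
\eqref{eq:dphi} gives
$$
\<XY(\phi y),\phi z\>=\<(X\omega(Y)+\omega(X)\omega(Y))y,z\>-\<B_yY,B_zX\>.
$$
The left side is symmetric in $X,Y$, so
\be\label{eq:curv}
\<\Omega(X,Y)y,z\>=\<B_yY,B_zX\>-\<B_yX,B_zY\>.
\ee
The family is \emph{flat} if $\Omega=0$, that is, if it has local frames with
$\omega=0$.

Let $P$ consist of the normal planes of an immersion $h\colon L\to\Q^{n+1}$,
and choose a frame with $h=\phi y_0$ for a fixed $y_0$. Then $\omega$ is the
normal connection form of $h$, and
\be\label{eq:normal}
B_{y_0}=h_*,\qquad B_z=-h_*A^h_{\phi z}\quad\mbox{for }z\in T_{y_0}\Q^m.
\ee
Conversely, if $\omega=0$ and $B_{y_0}\colon T_xL\to H$ is an isomorphism,
then near $x$ the map $h=\phi y_0$ is an immersion with flat normal bundle
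and $P$ is its family of normal planes.

\subsection{Ruled hypersurfaces and tubes}

A family of $k$-planes over $L^q$ defines the \emph{ruled hypersurface}
$f(y,x)=\phi_xy$, $y\in\Q^k$. It is regular where $B_y$ is injective, and the
slices $x=\mathrm{const}$ form a totally geodesic foliation.

Now take a family of $(k+1)$-planes over $L^q$ and a hypersurface
$f_0\colon M_0^k\to\Q^{k+1}$ with unit normal $N_0$. Assume that, in some
frame, all the Killing fields $\omega(X)$ are tangent to $f_0$. We call
\be\label{eq:tube}
f\colon M_0\times L\to\Q^{n+1},\qquad f(p,x)=\phi_xf_0(p),
\ee
the \emph{tube} along $P$ with fiber $f_0$. By \eqref{eq:dphi}, it is regular
where $B_{f_0(p)}$ is injective, and $N=\phi N_0$ is a unit normal. The slice
$M_0\times\{x\}$ is a hypersurface of $P(x)$, so its second fundamental form
in $\Q^{n+1}$ points along $N$. Hence the slices form a totally geodesic
foliation, whose tangent spaces are invariant under the shape operator.

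Tubes along the normal planes of an immersion $h$ are the \emph{partial tubes}
over $h$ of Carter and West \cite{cw}. For $q\geq2$ there are other tubes,
even compact ones.

\begin{example}\label{ex:matrices}
Let $q\geq2$ and regard the real $(q+1)\times q$ matrices as a Euclidean
space. Consider the planes $P(x)=\{Y:x^tY=0\}$, $x\in\Sf^q$. They are
generalized sections, in the sense of \cite{got}, for the action of $O(q+1)$.
A local orthonormal frame of $T\Sf^q$ gives a frame of $P$ in which $\omega$
acts on $q\times q$ matrices by left multiplication by elements of
$\mathfrak{so}(q)$. Hence, for any compact hypersurface $\Sigma$ of the cone
of positive definite matrices, the compact hypersurface
$\{Y:Y^tY\in\Sigma\}$ is a tube along $P$.

At each point, the values of $\Omega$ are the left multiplications by all
elements of $\mathfrak{so}(q)$, whose only common zero is the origin. An
immersion with normal planes $P$ would be a parallel section, hence a common
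zero of these fields, hence constant. So no such immersion exists.
\end{example}

\subsection{Totally geodesic distributions}

Let $f\colon M^n\to\Q^{n+1}$ be a hypersurface with local unit normal $N$ and
shape operator $A$, and let $D$ be a totally geodesic distribution of rank
$k$. For $S\in D$ write $AS=A_1S+A_2S$, with $A_1S\in D$ and
$A_2S\in D^\perp$, and set
$$
U=\{p\in M: A_1\neq0\mbox{ and }A_2\neq0\mbox{ at }p\}.
$$
The following observation comes from \cite{drt}.

\begin{lemma}\label{le:kernel}
On $U$, the maps $A_1$ and $A_2$ have the same kernel $\Delta_0=D\cap\ker A$,
which has dimension $k-1$.
\end{lemma}

\begin{proof}
Since $R(S,T)W\in D$ for $S,T,W\in D$, the Gauss equation gives
$$
\<AT,W\>A_2S=\<AS,W\>A_2T.
$$
Fix $S,W$ with $\<AS,W\>\neq0$. Then $A_2$ has rank one and $A_2S\neq0$.
Letting $W$ vary, we see that $A_2T=0$ implies $A_1T=0$. As $A_1\neq0$, the
kernels agree.
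\end{proof}

Let $P_D=\spa\{f,f_*D\}$ be the family, over $M$, of $k$-planes tangent to the
leaves. Its normal space is $H=f_*D^\perp\oplus\R N$. By the Gauss formula,
for $W\in TM$ and $S\in\Gamma(D)$,
\be\label{eq:dP}
dP_D(W)f=(f_*W)^H,\qquad dP_D(W)f_*S=(f_*\nabla_WS)^H+\<AW,S\>N.
\ee
In particular, $\ker dP_D=\ker A_1\subset D$.

\section{Focal hypersurfaces}

We now introduce the third class of examples. Let $P$ be a family of
$k$-planes over $L^{q+1}$. A nowhere vanishing vector field $Z$ on $L$ is a
\emph{principal direction} of $P$ if there are a unit section $N$ of $H$, a
$1$-form $\theta$ and nonzero linear functionals $\lambda=\lambda_x$ on
$V^{k+1}$ such that
\be\label{eq:principal}
B_yZ=\lambda(y)N\qquad\mbox{and}\qquad\<B_yX,N\>=\lambda(y)\theta(X)
\ee
for all $y\in V^{k+1}$ and $X\in TL$. The condition does not depend on the
frame. We always use frames with $\omega(Z)=0$, and write $\lambda'=Z\lambda$.
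Put
$$
\Pi_x=\{y\in\Q^k:\lambda_x(y)=0\},\qquad\Lambda=\{(x,y):y\in\Pi_x\}.
$$
If $y\in\Pi_x$, then $\lambda_x$ does not vanish on $T_y\Q^k$. Hence
$\Lambda$ is an $n$-manifold and its projection onto $L$ is a submersion.
The \emph{focal hypersurface} of $(P,Z)$ is the restriction to its regular
points of
$$
f\colon\Lambda\to\Q^{n+1},\qquad f(x,y)=\phi_xy.
$$

\begin{proposition}\label{prop:focal}
The point $(x,y)\in\Lambda$ is regular if and only if $\lambda'(y)\neq0$ and
$B_y$ has rank $q$. On the regular set, $N$ is a unit normal, and the inverse
images of the integral curves of $Z$ form a totally geodesic foliation of
dimension $k$. On each leaf, $(x,y)\mapsto y$ is a local isometry into $\Q^k$.
\end{proposition}

\begin{proof}
Take coordinates $(t,u_1,\ldots,u_q)$ on $L$ with $Z=\p_t$. If
$\lambda'(y)=0$, then $(Z,0)$ is tangent to $\Lambda$, and $f_*$ maps it to
$\lambda(y)N=0$. Otherwise $(u,y)$ are local coordinates on $\Lambda$. Since
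$B_yZ=0$ on $\Lambda$, in these coordinates
$$
f_*v=\phi v\quad\mbox{for }v\in T_y\Q^k,\qquad
f_*\p_{u_i}\equiv B_y\p_{u_i}\mod\phi(T_y\Q^k).
$$
This proves the first and last assertions. By \eqref{eq:principal}, all these
vectors are orthogonal to $N$. Along a leaf $u=\mathrm{const}$ we have
$dt(v)=-\lambda(v)/\lambda'(y)$. Differentiating $\phi v$ and using
$\phi_t=\lambda(\cdot)N$, we find that the second fundamental form of the leaf
in $\Q^{n+1}$ is
$$
(v,w)\mapsto-\frac{\lambda(v)\lambda(w)}{\lambda'(y)}\,N.
$$
It is normal to $f$, so the leaf is totally geodesic in the hypersurface.
\end{proof}

Suppose that $P$ consists of the normal planes of
$h\colon L^{q+1}\to\Q^{n+1}$. By \eqref{eq:normal}, $Z$ is a principal
direction of $P$ exactly when it is an eigenvector of all shape operators of
$h$. If $\zeta$ is the corresponding principal normal, then $f$ parametrizes
the focal points
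$$
\{sh+\xi\in\Q^{n+1}:s\in\R,\ \xi\in N_hL,\ \<\xi,\zeta\>=s\}.
$$
We then call $f$ a \emph{focal hypersurface of $h$}. For a surface in $\R^3$,
Proposition~\ref{prop:focal} is the classical fact that lines of curvature
correspond to geodesics on a focal surface.

The next example shows that $P$ need not be flat. It uses the reflection that
underlies the Ribaucour transformation (see \cite{ct}).

\begin{example}\label{ex:reflection}
Let $c\colon\R\to\Hy^j\subset\Les^{j+1}$, $j\geq2$, be a unit speed curve
whose curvature vector $\kappa=c''-c$ satisfies $0<|\kappa|\leq1/2$. Put
$\tau=e^{t/2}$ and $b=\sqrt{1+\tau}$. The linear system
$$
\phi_1'y=b^{-1}\<c',y\>N_1,\qquad N_1'=-b^{-1}\phi_1c'
$$
has a solution on $\R$ consisting of isometric maps
$\phi_1\colon\Les^{j+1}\to\Les^{j+2}$ and unit vectors $N_1$ orthogonal to
their images. Let $h\colon L_0^q\to\R^{q+l}$ be any immersion, with an
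orthonormal normal frame $\chi\colon\R^l\to N_hL_0$, and set $k=j+l$. On
$L=\R\times L_0$ define
$$
G=bN_1+\phi_1c+h\in\Les^{j+2}\oplus\R^{q+l},\qquad
\nu=\<G,G\>=\tau+|h|^2.
$$
Then $G_t=b'N_1$. The reflection $\mathcal R$ in the hyperplane $G^\perp$
satisfies
\be\label{eq:refl}
d(\mathcal Rv)=\mathcal R\Big(dv+\frac2\nu\big(\<dG,v\>G-\<G,v\>dG\big)\Big).
\ee

Consider the frame $\phi=\mathcal R(\phi_1\oplus\chi)$ of $k$-planes of
$\Hy^{n+1}$, and put
$$
N=\mathcal RN_1,\qquad\hat c=c+\chi^*h,\qquad m=\tau'/\nu\leq1/2,
\qquad a=c'-m\hat c.
$$
Since $dG$ is orthogonal to the image of $\phi_1\oplus\chi$, it follows from
\eqref{eq:refl} that $\omega$ is the normal connection form of $h$ and that
\be\label{eq:exB}
\phi_ty=b^{-1}\<a,y\>N,\qquad
B_yW=-\mathcal Rh_*\Big(A^h_{\chi y_2}W+\frac2\nu\<\hat c,y\>W\Big)
\ee
for $W\in TL_0$ and $y=(y_1,y_2)\in\Les^{j+1}\oplus\R^l$. Thus $\p_t$ is a
principal direction, with $\theta=dt$.

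The vector $c'-mc$ is spacelike, so there are points $y\in\Hy^j$ with
$\<a,y\>=0$. At such a point, $m_t+m^2=m/2$ gives
$\<a_t,y\>=(1-m/2)\<c,y\>+\<\kappa,y\>$. As $|\<c,y\>|\geq1$ and
$|\<\kappa,y\>|\leq|\kappa|\,|\<c,y\>|$, we obtain
\be\label{eq:quarter}
|\<a_t,y\>|\geq1/4.
\ee
So these points are regular. By \eqref{eq:refl}, the component of $N_t$ in
$\mathcal Rh_*TL_0$ is $(2b'/\nu)\mathcal Rh^\top$, where $h^\top$ is the
tangential part of $h$. Hence $A_2\neq0$ where $h^\top\neq0$, while
$A_1\neq0$ on any focal hypersurface. The family is flat if and only if $h$
has flat normal bundle.
\end{example}

\section{The local classification}

Each of the three constructions comes with a distinguished foliation, and it
is understood below that this is the given one.

\begin{theorem}\label{thm:local}
Let $f\colon M^n\to\Q_\e^{n+1}$ be a hypersurface with a totally geodesic
foliation of dimension $k$ and codimension $q$, where $k,q\geq1$. Then every
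point of an open dense subset of $M^n$ has a neighborhood on which $f$ is
\begin{itemize}
\item[(i)] ruled by $k$-planes, or
\item[(ii)] a tube along a family of $(k+1)$-planes, or
\item[(iii)] the focal hypersurface of a family of $k$-planes with a
principal direction.
\end{itemize}
Conversely, all these hypersurfaces have such a foliation.

Moreover, $D^\perp$ is integrable if and only if the family is flat. In that
case the rulings in (i) are spanned by $k$ parallel normal fields along a
$q$-dimensional submanifold, (ii) is a partial tube over a $q$-dimensional
submanifold with flat normal bundle, and (iii) is a focal hypersurface of a
$(q+1)$-dimensional submanifold with flat normal bundle.
\end{theorem}

The second part rests on the following lemma.

\begin{lemma}\label{le:flat}
For a hypersurface as in (i), (ii) or (iii), the distribution $D^\perp$ is
integrable if and only if $\Omega=0$ at all points of $L$ over which there are
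points of $M$.
\end{lemma}

\begin{proof}
In each case $f=\phi_\pi y$, where $\pi\colon M\to L$ is a submersion and $y$
maps $M$ into $\Q^k$ or $\Q^{k+1}$. Put $\eta=dy+\omega y$, so that
$f_*=\phi\eta+B_y\pi_*$. The second term vanishes on $D$, and $\eta$ maps $D$
isomorphically onto $\eta(TM)$. Hence $D^\perp=\ker\eta$. From
$d\eta+\omega\wedge\eta=\Omega y$ we get
$$
\eta([X,Y])=-\Omega(\pi_*X,\pi_*Y)y\qquad\mbox{for }X,Y\in\Gamma(D^\perp).
$$
In cases (i) and (ii), $\pi_*D^\perp=TL$. In case (iii), $\pi_*D^\perp$ is a
complement to $Z$, and $\Omega(Z,\cdot)=0$ by \eqref{eq:curv} and
\eqref{eq:principal}. So $D^\perp$ is integrable if and only if, for every
$x$, the values of $\Omega$ at $x$ vanish on $y(\pi^{-1}(x))$. This set
contains a submanifold of codimension at most one, and a Killing field that
vanishes along a hypersurface is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
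The converse was proved in Sections 1 and 2. The complement of $U$ is the
union of the closed sets $\{A_1=0\}$ and $\{A_2=0\}$. Hence the union of $U$
with the interiors of these two sets is open and dense. We treat the three
open sets in turn.

If $A_1=0$ on an open set, the leaves there are totally geodesic in
$\Q^{n+1}$, and (i) holds.

Suppose that $A_2=0$ on an open set. For $S\in D$ and $Y\in\Gamma(D^\perp)$,
the derivative of $f_*Y$ along $S$ is $f_*\nabla_SY\in f_*D^\perp$. Thus
$f_*D^\perp$ is constant along the leaves, and so is the $(k+1)$-plane
$$
\hat P=\spa\{f,f_*D,N\}.
$$
We regard $\hat P$ as a family over a coordinate ball $L$ in the local leaf
space, and choose a frame that is parallel along the rays from the center.
Call a curve in $M$ \emph{horizontal} if it is tangent to $D^\perp$. Such
curves are mapped by $f$ to orthogonal trajectories of the planes. After
shrinking $L$, the horizontal lifts of the rays that start on a small piece
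$M_0$ of the central leaf identify a neighborhood with $M_0\times L$. There
$f$ has the form \eqref{eq:tube}. Since $N$ is tangent to $\hat P$ and normal
to the leaves, $N=\phi N_0$. Therefore
$$
0=\<f_*X,N\>=\<\omega(X)f_0,N_0\>\qquad\mbox{for all }X\in TL,
$$
and (ii) holds.

On $U$, Lemma~\ref{le:kernel} and \eqref{eq:dP} show that $P_D$ has constant
rank $q+1$ and that its kernel is $\Delta_0$. So $\Delta_0$ is integrable. If
$\pi$ is the projection onto its local leaf space $L^{q+1}$, then
$P_D=P\circ\pi$ for a family $P$ over $L$. As $A\Delta_0=0$, the normal $N$
also descends to $L$. As $D$ is integrable and contains $\Delta_0$, it projects
to a line field, spanned by some $Z$.

For $S\in D\setminus\Delta_0$, the image of $dP_D(S)$ is $\R N$ by
\eqref{eq:dP}. Hence $B_zZ=\lambda(z)N$ with $\lambda\neq0$. Again by
\eqref{eq:dP}, for every $W\in TM$ the functional $\<dP_D(W)\,\cdot\,,N\>$
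vanishes on $\spa\{f,f_*\Delta_0\}$, which is a hyperplane of $P_D$. This
hyperplane is therefore $\phi(\ker\lambda)$, and each functional
$z\mapsto\<B_zX,N\>$ is a multiple of $\lambda$. This is \eqref{eq:principal}.
Writing $f=\phi_\pi y$, we have $\lambda(y)=0$, so $f$ is the composition of
$(\pi,y)\colon M\to\Lambda$ with the focal map. Since $f$ is an immersion and
$\dim\Lambda=n$, the map $(\pi,y)$ is a local diffeomorphism onto a set of
regular points. It takes leaves to leaves, and (iii) holds.

By Lemma~\ref{le:flat}, it remains to identify the flat families. Take a frame
with $\omega=0$. In cases (i) and (ii), put $h=\phi y_0$, where $y_0$ is the
value of $y$ at a point of $M$, and apply Section~1.1. In case (iii), $B_y$
maps $\R Z$ into $\R N$ and $\ker\theta$ into $H\cap N^\perp$. The second of
these maps is invertible at a regular point $y$. Hence $B_{y_0}$ is invertible
for $y_0$ near $y$ with $\lambda(y_0)\neq0$, and again $h=\phi y_0$ works.
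\end{proof}

\begin{remark}
For $q=1$ the distribution $D^\perp$ is always integrable. Thus, apart from
ruled hypersurfaces and partial tubes, the classes in \cite{dt} merge into the
single class of focal hypersurfaces of surfaces with flat normal bundle. This
explains the observation in \cite{dt} that surfaces of type $D$ are unit
principal directions of such surfaces. For $k=1$ the hypothesis places no
restriction on $f$, since local foliations by geodesics always exist.
\end{remark}

\section{The case of complete leaves}

From now on $k\geq2$ and $M^n$ is connected. The Radon--Hurwitz function is
given by $\rho(m)=8i+2^j$ if $m$ is an odd multiple of $2^{4i+j}$ with
$0\leq j\leq3$.

\begin{theorem}\label{thm:global}
Let $f\colon M^n\to\Q_\e^{n+1}$ be a hypersurface with a totally geodesic
foliation whose leaves are complete, of dimension $k\geq2$ and codimension
$q$. Assume that either
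\begin{itemize}
\item[(i)] $\e\leq0$ and no leaf contains a curve that $f$ maps onto a
complete geodesic of $\Q_\e^{n+1}$, which is the case if $M^n$ is compact, or
\item[(ii)] $\e=1$ and $k\geq\max\{\rho(q),\rho(q+1)\}$.
\end{itemize}
Then the leaves are the fibers of a bundle $M^n\to L^q$, and in suitable local
trivializations $f$ is a tube with one fixed complete fiber
$f_0\colon M_0^k\to\Q_\e^{k+1}$. If $D^\perp$ is integrable, the lift of $f$ to
the pullback of this bundle to the universal cover $\tilde L$ is a partial tube
over an immersion of $\tilde L$ with flat normal bundle.

For $\e=1$, the conclusion fails for every pair $(k,q)$ with
$2\leq k<\max\{\rho(q),\rho(q+1)\}$.
\end{theorem}

We need three lemmas, in all of which the leaves are assumed complete. The
first adapts an argument from \cite{drt} and \cite{dt}.

\begin{lemma}\label{le:U}
The leaves of $\Delta_0$ in $U$ are complete, and $f$ maps them onto
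$(k-1)$-planes. If $\e=1$, then $U$ is empty. If $\e=0$ and $D^\perp$ is
integrable, then $f_*\Delta_0$ is locally constant, so that $f|_U$ is locally
a cylinder over a hypersurface of $\R^{q+2}$.
\end{lemma}

\begin{proof}
By the proof of Theorem~\ref{thm:local}, the leaves of $\Delta_0$ are mapped
into $(k-1)$-planes, so $\Delta_0$ is a totally geodesic subbundle of
$\ker A$. Let $C_TW=-(\nabla_WT)^{\Delta_0^\perp}$, $W\in\Delta_0^\perp$, be its
splitting tensor. Along a geodesic $\gamma$ with unit tangent $T\in\Delta_0$,
the Gauss and Codazzi equations give the standard identities
\be\label{eq:riccati}
\nabla_TC_T=C_T^2+\e I,\qquad\nabla_TA=AC_T\quad\mbox{on }\Delta_0^\perp.
\ee

Let $\gamma(0)\in U$ and $\gamma'(0)\in\Delta_0$. The geodesic lies in a leaf
of $D$, so it is defined on $\R$. Let $[0,s_0)$ be the largest interval on
which it stays in $U$. Let $X$ be a parallel unit field along $\gamma$ that
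spans $D\cap\Delta_0^\perp$ on this interval. Since $D$ is totally geodesic,
$C_TX=\mu X$ for a function $\mu$. By \eqref{eq:riccati}, $\mu'=\mu^2+\e$ and
$\nabla_T(AX)=\mu AX$. Hence $r=\exp(-\int_0^s\mu)$ satisfies $r''+\e r=0$, and
$E=rAX$ is parallel. The components of $E$ in the parallel subbundles $D$ and
$D^\perp$ are both nonzero.

If $s_0$ were finite, then $AX$ would be bounded near $s_0$, so $r(s_0)\neq0$.
Then $AX=E/r$ at $s_0$, and $\gamma(s_0)\in U$, a contradiction. Thus $\gamma$
stays in $U$ and $r$ has no zeros. The latter is impossible for $\e=1$.

Let $\e=0$. By \eqref{eq:riccati} and completeness, $C_T$ has no nonzero real
eigenvalue. In particular $\mu=0$. If $D^\perp$ is integrable, the endomorphism
induced by $C_T$ on $\Delta_0^\perp/\R X\cong D^\perp$ is symmetric, hence zero.
So $C_TW=\ell(W)X$ for a $1$-form $\ell$. As $AC_T$ is symmetric,
$$
\ell(W)\<AX,X\>=\<AC_TW,X\>=\<AC_TX,W\>=0.
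$$
Therefore $C=0$, and $f_*\Delta_0$ is locally constant.
\end{proof}

The second lemma is what makes a hypothesis on the curvature unnecessary.

\begin{lemma}\label{le:ruled}
Suppose that $U$ is empty and that $A_2\neq0$ at a point of a leaf $F$. Then
$f$ maps $F$ isometrically onto a $k$-plane. If $\e=1$, there is a bilinear map
$\beta\colon\R^{k+1}\times\R^q\to\R^{q+1}$ that is nonsingular, that is,
$\beta(y,u)\neq0$ whenever $y\neq0$ and $u\neq0$.
\end{lemma}

\begin{proof}
On the open set $O=\{A_2\neq0\}$ we have $A_1=0$. Let $\gamma\colon[0,1]\to F$
be a curve with $\gamma([0,1))\subset O$. We claim that $\gamma(1)\in O$.

On $O$ the map $P_D$ factors locally through the leaf space. So the plane
$P=P_D(\gamma(s))$ and the $q$-dimensional subspace
$$
\mathcal T=dP_D(T_{\gamma(s)}M)\subset\Hom(P,H)
$$
do not depend on $s<1$. By continuity, and because $dP_D$ is injective on
$D^\perp$, they are the same for $s=1$.

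If $\gamma(1)\notin O$, then $A|_D=0$ at $\gamma(1)$. By \eqref{eq:dP}, the
vector $N(\gamma(1))\in H$ is then orthogonal to the image of every element of
$\mathcal T$. The first formula in \eqref{eq:dP}, applied at $\gamma(0)$, gives
$N(\gamma(1))=\pm N(\gamma(0))$. The second then gives $A|_D=0$ at $\gamma(0)$.
This contradiction proves the claim.

Thus $F\subset O$, and $f|_F$ is a local isometry into $P$. Since $F$ is
complete and $P$ is simply connected, it is an isometry onto $P$. If $\e=1$,
each nonzero vector in the span of $P$ is a multiple of $f(p)$ for some
$p\in F$. Evaluation at $f(p)$ is injective on $\mathcal T$ by \eqref{eq:dP}.
So the evaluation map $P\times\mathcal T\to H$ is nonsingular.
\end{proof}

\begin{lemma}\label{le:bundle}
If $A_2=0$ on $M$, then the conclusion of Theorem~\ref{thm:global} holds.
\end{lemma}

\begin{proof}
The map $\hat P$ is now defined on $M$ and constant along the leaves. Its
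differential is injective on $D^\perp$, because $d\hat P(Y)f=f_*Y$ for
$Y\in D^\perp$. So the leaves are the components of its level sets, and they
are closed. Moreover, a horizontal curve is determined by its initial point
and its image under $\hat P$, and it depends smoothly on them.

Horizontal curves can be moved along a whole leaf, as in \cite{bh}. Let $\sigma$
be horizontal and let $p=\exp v$, $v\in D(\sigma(0))$, be any point of the leaf
through $\sigma(0)$. Extend $v$ to a section $v(s)$ of $D$ along $\sigma$ with
$\nabla_{\sigma'}v\perp D$. The Jacobi fields of the family of geodesics
$t\mapsto\exp tv(s)$ have initial value and initial derivative in $D^\perp$.
They stay in $D^\perp$, since $D$ is parallel along these geodesics and
invariant under their Jacobi operators. So $\exp v(s)$ is a horizontal curve
from $p$ that runs through the same leaves as $\sigma$.

Fix a leaf $F$ and a small ball $L'$, centered at $0$, in the local leaf space
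at a point of $F$, on which $\hat P$ is an embedding. For $p\in F$ and
$x\in L'$, let $\Psi(p,x)$ be the endpoint of the horizontal lift from $p$ of
the ray from $0$ to $x$. Reversing the curves shows that $\Psi(\cdot,x)$ is a
bijection of $F$ onto a leaf. In a radially parallel frame,
$$
\hat P(\Psi(p,x))=\hat P(x),\qquad f(\Psi(p,x))=\phi_xf_0(p),
\qquad\mbox{where }f_0=\phi_0^{-1}f|_F.
$$
Hence $\Psi$ is a diffeomorphism of $F\times L'$ onto an open union of leaves.
As in the proof of Theorem~\ref{thm:local}, $f\circ\Psi$ is a tube.

These charts make the leaf space $L$ a manifold, provided that it is
Hausdorff. If a leaf $F'$ cannot be separated from $F$, there are $p_i\in F$
and $x_i\to0$ such that $\Psi(p_i,x_i)$ converges to a point of $F'$. Then the
points $f_0(p_i)$ are bounded. So the lengths of the curves
$s\mapsto\phi_{sx_i}f_0(p_i)$, $0\leq s\leq1$, tend to zero. These are the
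lengths of the horizontal curves from $p_i$ to $\Psi(p_i,x_i)$. As $F$ is
closed, $F'=F$.

Since $L$ is connected, all leaves are congruent. If $D^\perp$ is integrable,
horizontal transport trivializes over $\tilde L$ both the bundle of leaves and
the bundle of planes. Then \eqref{eq:tube} holds globally with $\omega=0$, and
we take $h=\phi f_0(p_0)$ for any $p_0\in M_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
In case (i), Lemma~\ref{le:U} shows that $U$ is empty, and then
Lemma~\ref{le:ruled} gives $A_2=0$. Now apply Lemma~\ref{le:bundle}.

In case (ii) the same argument works once we know that a nonsingular $\beta$
forces $k<\max\{\rho(q),\rho(q+1)\}$. This is known (cf.\ \cite{bf}), and we
recall why. Let $\xi$ be the tautological line bundle over $\R P^k$. Then
$\beta$ embeds $q\xi$ in the trivial bundle of rank $q+1$. The complement is a
line bundle, so it is trivial or isomorphic to $\xi$. Hence $m\xi$ is stably
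trivial for $m=q$ or $m=q+1$. By Adams's computation of
$\widetilde{KO}(\R P^k)$ in \cite{ad}, the bundle $m\xi$ is stably trivial if
and only if $k+1\leq\rho(m)$.

Finally, let $2\leq k<\max\{\rho(q),\rho(q+1)\}$. The Hurwitz--Radon theorem
gives a nonsingular map $\R^{k+1}\times\R^m\to\R^m$ for $m=q$ or $q+1$, hence a
nonsingular $\beta$. Nonsingularity is an open condition and $(k+1)q\geq q+1$,
so we may assume that the values of $\beta$ span $\R^{q+1}$. Then
$$
f\colon\Sf^k\times\R^q\to\Sf^{n+1},\qquad
f(y,u)=\frac{(y,\beta(y,u))}{|(y,\beta(y,u))|},
$$
is an immersion ruled by complete great spheres, so $A_1=0$. Along $u=0$, the
images of the maps $dP_D(W)$ span $H=\R^{q+1}$. By \eqref{eq:dP}, $A_2\neq0$
there, and $f$ is not a tube.
\end{proof}

For $\e=0$ and $q=1$, the cylinders in Lemma~\ref{le:U} are the surfacelike
strips of \cite{drt}. For $q=2$ the integrability assumption in that lemma
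cannot be dropped.

\begin{example}
Let $g$ be a piece of the Clifford torus in $\Sf^3\subset\R^4$, with flat
coordinates $(u_1,u_2)$ near the origin and unit normal $\xi$, such that
$A_\xi=\operatorname{diag}(1,-1)$. Choose $v\in\R^4$ such that $\ell=\<g,v\>$
is positive and has no critical points. Let $\alpha(z)=\delta\arctan z$, with
$\delta>0$, and let $\beta(z)$ satisfy $4\alpha'\beta'=1$. With
$\gamma=u_1u_2-\alpha(z)/\ell$ and $e$ a unit vector orthogonal to $\R^4$, set
$$
f(u,w,z)=\gamma g+g_*\grad\gamma+w\xi+\beta(z)v+ze\in\R^5,
\qquad(w,z)\in\R^2.
$$
If $|u|$ and $\delta$ are small, then $\gamma I+\operatorname{Hess}\gamma$ is
uniformly close to $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
So $\gamma I+\operatorname{Hess}\gamma-wA_\xi$ is invertible for all $w$, and
$f$ is an immersion.

Put $s=\beta'\ell-\alpha'/\ell$ and $C=\beta'\ell+\alpha'/\ell$, so that
$C^2-s^2=1$. Then $N=(g-se)/C$, and modulo $f_w=\xi$ we have
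$$
f_z\equiv sg+C\,g_*\grad\log\ell+e,\qquad
f_{zz}\equiv\frac{\beta''}{\beta'}\Big(\frac sCf_z+N\Big).
$$
Thus the properly embedded surfaces $u=\mathrm{const}$ are totally geodesic.
For $z\neq0$ we have $\beta''\neq0$, and $N_z$ is a nonzero multiple of $sg+e$,
which is not tangent to the leaf. So $U=\{z\neq0\}$, and $f_*\Delta_0=\R\xi$
is not locally constant.
\end{example}

\section{Focal hypersurfaces with complete leaves}

Let $f$ be the focal hypersurface of $(P,Z)$, with $k\geq2$, and let
$(x_0,y_0)$ be a regular point. Let $\sigma\colon I\to L$ be the maximal
integral curve of $Z$ with $\sigma(0)=x_0$. Take a frame that is parallel along
$\sigma$, and write $\Pi_t=\Pi_{\sigma(t)}$. Let $J\subset I$ be the largest
interval containing $0$ on which $\Pi_t$ is nonempty. It is an open interval.

\begin{theorem}\label{thm:complete}
The leaf through $(x_0,y_0)$ is complete if and only if $B_y$ has rank $q$ for
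all $t\in J$ and $y\in\Pi_t$, and one of the following holds.
\begin{itemize}
\item[(i)] $\e=0$ and $\Pi_t=\{y\in\R^k:\<a,y\>=d(t)\}$, where $a$ is a constant
unit vector and $d\colon J\to\R$ is a diffeomorphism.
\item[(ii)] $\e=-1$ and $\Pi_t=\Hy^k\cap a(t)^\perp$, where $a$ is a curve of
unit spacelike vectors, $a'(t)$ is causal for all $t\in J$, and $\<a,y_0\>$
maps $J$ onto $\R$.
\end{itemize}
\end{theorem}

Here \emph{causal} means nonzero and either timelike or lightlike. The
condition on $a'$ is the counterpart of the curvature bound in Ferus's
description \cite{fe} of the totally geodesic foliations of $\Hy^k$ of
codimension one.

\begin{proof}
Let $\Lambda_\sigma=\{(t,y):t\in I,\ y\in\Pi_t\}$. Since $k\geq2$, each $\Pi_t$
is connected. So the component of $\Lambda_\sigma$ through $(0,y_0)$ is
$\Lambda_J=\{(t,y):t\in J,\ y\in\Pi_t\}$. Let $F$ be the component through
$(0,y_0)$ of the set of regular points in $\Lambda_\sigma$. It is a covering
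space of the leaf, and $\delta(t,y)=y$ is a local isometry $F\to\Q^k$. We claim
that $F$ is complete if and only if
\begin{itemize}
\item[(a)] all points of $\Lambda_J$ are regular, and
\item[(b)] $\Pi_t$ leaves every compact set as $t$ tends to either end of $J$.
\end{itemize}

If $F$ is complete, then $\delta$ is a diffeomorphism, since $\Q^k$ is simply
connected. So $F$ is the graph of a continuous function $t(y)$ on $\Q^k$, and
is therefore closed in $\Lambda_\sigma$. It is also open, so $F=\Lambda_J$,
which is (a). The function $t$ maps compact sets to compact subsets of $J$,
which gives (b). Conversely, (a) says that $F=\Lambda_J$, and then (b) says
that $\delta$ is proper. So $F$ is complete, and the claim follows.

By Proposition~\ref{prop:focal}, (a) consists of the rank condition and the
condition that $\lambda'$ has no zero on $\Pi_t$. The latter is unchanged if
$\lambda$ is multiplied by a nowhere vanishing function of $t$. For $\e=1$ it
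never holds, because $\Pi_t$ is a great sphere of positive dimension.

For $\e=0$, normalize $\lambda$ as $\<a,y\>-d$ with $|a|=1$. Since $a'\perp a$,
the condition means that $a'=0$ and $d'\neq0$. Then (b) means that $d$ is onto.

For $\e=-1$, normalize $\lambda$ as $\<a,\cdot\>$ with $\<a,a\>=1$. The
condition says that $a'\in a^\perp$ is orthogonal to no timelike vector of the
Lorentzian space $a^\perp$, that is, that $a'$ is causal. In that case
$\<a,y_0\>$ is strictly monotone. It is the hyperbolic sine of the signed
distance from $y_0$ to $\Pi_t$, so (b) means that it is onto.
\end{proof}

We now turn to the question in \cite{dt}. A spacelike surface $g$ of de Sitter
space $\Sf_1^{n+1}\subset\Les^{n+2}$, $n\geq3$, is of \emph{type $D$} if it has
linearly independent, nowhere orthogonal tangent fields $Z,Y$ with
$$
|Y|=1,\qquad\nabla_ZY=0,\qquad\alpha_g(Z,Y)=0.
$$
Its Gauss parametrization is the map $\psi(x,w)=w$, restricted to the regular
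points in the bundle of normal vectors $w\in\Hy^{n+1}$. The leaves lie over
the integral curves of $Z$. Let $X$ be a unit tangent field orthogonal to $Y$.

\begin{corollary}\label{cor:D}
Let $(x_0,w_0)$ be a regular point of $\psi$, let $\sigma$ be the maximal
integral curve of $Z$ through $x_0$, and let $w(t)$ be the parallel transport
of $w_0$ along $g\circ\sigma$ in $\Sf_1^{n+1}$. The leaf through $(x_0,w_0)$ is
complete if and only if $\alpha_g(Z,Z)$ and $\alpha_g(Y,Y)$ are causal at every
point of $\sigma$ and the function $\<w,g_*X\>$ takes all real values.
\end{corollary}

\begin{proof}
Consider the family $P=\R g_*X\oplus N_gL$, for which $H=\spa\{g,g_*Y\}$. The
derivative of $g_*Y$ along $Z$ is a multiple of $g$. Hence, for a section $v$
of $P$ and $W\in TL$,
$$
\<dv(Z),g_*Y\>=0,\qquad\<dv(W),g\>=-\<W,X\>\<v,g_*X\>.
$$
As $\<Z,X\>\neq0$, the field $Z$ is a principal direction with $N=g$ and
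$\phi a=g_*X$. Its focal hypersurface is $\psi$, and $J=I$. The first equation
also shows that the parallel sections of $P$ along $\sigma$ are parallel in
$\Sf_1^{n+1}$. Thus $\<a,y_0\>=\<w,g_*X\>$.

Since $\nabla_ZX=0$, we have $\phi a'=\alpha_g(Z,X)=\alpha_g(Z,Z)/\<Z,X\>$.
For $y\in\Pi_t$ we have $B_yZ=0$ and $B_yY=-\<\alpha_g(Y,Y),\phi y\>g_*Y$. So the
rank condition says that $\alpha_g(Y,Y)$ is causal. Now apply
Theorem~\ref{thm:complete}.
\end{proof}

We conclude by showing that these conditions have nontrivial solutions.

\begin{theorem}\label{thm:examples}
For all $k\geq2$ and $q\geq1$ there is a focal hypersurface
$f\colon\Hy^k\times\Sf^q\to\Hy^{n+1}$, with leaves $\Hy^k\times\{u\}$, whose
induced metric is complete and for which $U$ is dense. If $q=1$, then outside
two leaves it is the Gauss parametrization of a surface of type $D$, and it is
nowhere a generalized cone.
\end{theorem}

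\begin{proof}
In Example~\ref{ex:reflection} take $l=0$, $j=k$ and $h(u)=u\in\R^q$. Then
$\omega=0$, all points of $\Lambda$ are regular, and those with $u\neq0$ belong
to $U$. Explicitly,
$$
\phi y=\phi_1y-\frac2\nu\<c,y\>G,\qquad N=N_1-\frac{2b}\nu G,
\qquad\nu=\tau+|u|^2.
$$
After the inversion $u=v/|v|^2$ we have
$$
\frac1\nu=\frac{|v|^2}{1+\tau|v|^2},\qquad\frac u\nu=\frac v{1+\tau|v|^2}.
$$
So $\phi$, $N$ and $m$ extend smoothly to $\R\times\Sf^q$. At $v=0$ we have
$B_yW=-2\<c,y\>W$ for $W$ tangent to $\Sf^q$, and \eqref{eq:quarter} still
holds. Hence the new points are regular as well.

For fixed $u$, the set $\{(t,y):\<a,y\>=0\}$ is a leaf, and it is closed in
$\R\times\Hy^k$. On it $|dt|\leq4$, by \eqref{eq:quarter} and $|a|\leq1$. So
Cauchy sequences converge, the leaf is complete, and $y$ maps it isometrically
onto $\Hy^k$. Thus $(y,u)$ identifies $\Lambda$ with $\Hy^k\times\Sf^q$. By
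\eqref{eq:exB}, the induced metric is
$$
|dy|^2+4\nu^{-2}\<c,y\>^2|du|^2.
$$
The projection onto $\Hy^k$ is proper and does not increase lengths, so this
metric is complete.

Let $q=1$, $u\neq0,\infty$, and put $e=G_u$. From \eqref{eq:refl} we get
$$
N_t=-\frac1b\phi a+\frac{2b'u}\nu\mathcal Re,\qquad
N_u=-\frac{2b}\nu\mathcal Re,\qquad
(\mathcal Re)_t=-\frac{2b'u}\nu N.
$$
Hence $g=N$ is a surface of type $D$, with $Z=\p_t$ and $g_*Y=\mathcal Re$.
Its normal space is $\phi(a^\perp)$, so $f$ is its Gauss parametrization. As in
the proof of Corollary~\ref{cor:D}, the vectors $\alpha_g(Z,Z)$ and
$\alpha_g(Y,Y)$ are nonzero multiples of the normal components of $\phi a_t$
and $\phi c$. Since $\kappa\neq0$, the vectors $a,a_t,c$ are linearly
independent. So the first normal spaces of $g$ have dimension two.

On the other hand, a generalized cone is built over a surface of an umbilical
$3$-dimensional submanifold. Its Gauss image therefore lies in a
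$4$-dimensional subspace of $\Les^{n+2}$, and has first normal spaces of
dimension at most one.
\end{proof}

\end{document}
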